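\documentclass[10pt,leqno]{article}
\usepackage[cm]{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Rc}{Rc}
\newcommand{\bdiv}{\overline{\divg}_f}
\newcommand{\bdivs}{\overline{\divg}_f^{\,*}}
\newcommand{\bn}{\overline{\nabla}}
\newcommand{\blap}{\overline{\triangle}_f}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\begin{document}

\title{\textbf{A short proof of the second variation formula\\ for generalized Ricci solitons}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
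Compact steady gradient generalized Ricci solitons are the critical points of a version of Perelman's $\lambda$-functional that involves a closed three-form. K.-H.~Lee expressed the second variation of this functional through a connection on $2$-tensors that mixes the two Bismut connections. We give a short, self-contained proof of his formula. The variation of the Bismut connection is a sum of three covariant derivatives, and the variation of the twisted Bakry--Emery curvature is, up to a Hessian, the divergence of that sum. One of the three terms gives the mixed Laplacian by definition. The other two are exchanged by reversing the torsion, and are evaluated by a single Ricci identity.
\end{abstract}

\section{Introduction}

Let $M$ be a compact connected manifold without boundary, equipped with a closed $3$-form $H_0$. A generalized metric on $M$ is a pair $(g,b)$ consisting of a Riemannian metric and a $2$-form, and its torsion is $H=H_0+db$. The generalized Einstein--Hilbert functional and its infimum are
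\begin{align*}
\mathcal F(g,b,f)=\int_M\Big(R-\frac1{12}|H|^2+|\nabla f|^2\Big)e^{-f}dV_g,\qquad
\lambda(g,b)=\inf\Big\{\mathcal F(g,b,f):\int_Me^{-f}dV_g=1\Big\}.
\end{align*}
For $H=0$ these are Perelman's functionals \cite{Pe}. Oliynyk, Suneeta and Woolgar \cite{OSW} showed that $\lambda$ is monotone along the generalized Ricci flow; see \cite{GRF} for an account of that flow. The critical points of $\lambda$ are the \emph{steady gradient generalized Ricci solitons}, the pairs $(g,b)$ for which the twisted Bakry--Emery curvature
\begin{align}
\Rc^{H,f}=\Rc-\frac14H^2+\nabla^2f-\frac12\big(d^*H+i_{\nabla f}H\big) \label{BE}
\end{align}
vanishes, where $f$ is the minimizer of $\lambda(g,b)$.

The second variation of $\lambda$ was computed for $H=0$ in \cite{CHI}, and with torsion, in terms of the Levi-Civita connection, in \cite{OSW,L1}. Lee \cite{L2} found that it becomes a Lichnerowicz-type operator if one uses the Bismut connections $\nabla^\pm=\nabla\pm\frac12g^{-1}H$ and the \emph{mixed Bismut connection}
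\begin{align}
(\bn_X\gamma)(Y,Z)=X\big(\gamma(Y,Z)\big)-\gamma(\nabla^-_XY,Z)-\gamma(Y,\nabla^+_XZ) \label{MC}
\end{align}
on $2$-tensors. The purpose of this note is to give a simpler proof of his theorem.

\begin{theorem}[\cite{L2}, Theorem 1.1]\label{T1}
Let $(g_t,b_t)$ be a smooth family of generalized metrics such that $(g_0,b_0)=(g,b)$ is a steady gradient generalized Ricci soliton with minimizer $f$. Put $\gamma=\frac{\partial}{\partial t}\big|_{t=0}(g_t-b_t)$. Then
\begin{align}
\frac{d^2}{dt^2}\Big|_{t=0}\lambda(g_t,b_t)=\int_M\Big\langle\gamma,\ \frac12\blap\gamma+\mathring R^+(\gamma)+\frac12\bdivs\bdiv\gamma+\frac12(\nabla^+)^2u\Big\rangle e^{-f}dV_g, \label{SV}
\end{align}
where $\mathring R^+(\gamma)_{ij}=R^+_{iklj}\gamma_{kl}$, the operators $\blap$ and $\bdiv$ are those of Definition \ref{D1}, and $u$ is the unique function with
\begin{align}
\triangle_fu=\bdiv\bdiv\gamma,\qquad\int_Mue^{-f}dV_g=0. \label{U}
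\end{align}
\end{theorem}

If $\bdiv\gamma=0$ then $u=0$. This gives the following consequence, which Lee combines with a slice theorem to conclude that Bismut-flat manifolds are linearly stable.

\begin{corollary}[\cite{L2}]
If moreover $\nabla^+$ is flat and $\bdiv\gamma=0$, then the second variation equals $-\frac12\int_M|\bn\gamma|^2e^{-f}dV_g$.
\end{corollary}

The proof in \cite{L2} treats the symmetric and skew parts of $\Rc^{H,f}$ separately. It takes the variation of the first, and the equation for $u$, from \cite{L1}, and computes the variation of the second by a Weitzenb\"ock formula. It then converts the Riemann curvature into the Bismut curvature, expands $\blap$ in Levi-Civita derivatives, and matches the torsion terms.

The same linearization has also been studied on the doubled tangent bundle. In double field theory this was done by Ko, Melby-Thompson, Meyer and Park \cite{KMMP} and by Hohm and Marques \cite{HM}, and on general Courant algebroids by Streets, Strickland-Constable and Valach \cite{SSV}. These works cover more general backgrounds than ours. They rest on generalized Levi-Civita connections, which are either not unique or not fully covariant. One must therefore construct these connections and their curvature, check that the unwanted components drop out, and translate the result back to $(g,H,f)$.

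Our proof uses only ordinary connections on $TM$. It follows Palatini's classical route of varying the connection and then taking a divergence (see \cite[Theorem 1.174]{B}). In this respect it is closest to \cite[Section 2.2]{KMMP}. The point is that the variation $A$ of $\nabla^+$ satisfies
\begin{align*}
2A_{ijm}=\nabla^+_i\gamma_{mj}+\nabla^-_j\gamma_{im}-\bn_m\gamma_{ij}.
\end{align*}
This is the usual formula for the variation of the Christoffel symbols, with a different connection in each term and with no torsion left over. The divergence that has to be applied to $A$ is exactly $-\bn^{*_f}$. So the third term produces $\blap\gamma$ without any computation, and the first two are mirror images of each other. We never expand $\blap$, and there are no torsion terms to match. Nothing from \cite{L1,L2,KMMP,HM,SSV} is used in the proof, and the first variation of $\lambda$ is derived on the way.

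Section 2 fixes conventions and proves one identity for the divergence. Section 3 computes the variations and proves Theorem \ref{T1}.

\section{Preliminary}

\subsection{Notations}

Repeated lower indices are contracted with $g$, and inner products are full contractions. Thus $|H|^2=H_{ijk}H_{ijk}$ and $H^2_{ij}=H_{ikl}H_{jkl}$. For a tensor $T$ we write
\begin{align*}
(\divg_fT)_{j\cdots}=\nabla_mT_{mj\cdots}-\nabla_mf\,T_{mj\cdots}.
\end{align*}
Then $\triangle_f=\divg_f\nabla$ on functions, and $d_f^*=d^*+i_{\nabla f}=-\divg_f$ on forms. For $2$-tensors, $(S\circ\gamma)_{ij}=S_{il}\gamma_{lj}$. The curvature conventions are $R_{ijkl}=\langle R(e_i,e_j)e_k,e_l\rangle$, with $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, and $\Rc_{jk}=R_{ijki}$.

\subsection{Bismut connections and curvature}

The connections $\nabla^\pm$ are given by $\langle\nabla^\pm_XY,Z\rangle=\langle\nabla_XY,Z\rangle\pm\frac12H(X,Y,Z)$. They are metric and have torsion $\pm H$. Applied to a tensor, $\nabla^+$ or $\nabla^-$ acts on \emph{all} of its indices, in contrast with $\bn$. The following facts are standard \cite{Bi,GRF}.

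\begin{proposition}\label{P1}
We have $\Rc^{H,f}=\Rc^++(\nabla^+)^2f$ and $R^-_{klij}=R^+_{ijkl}$.
\end{proposition}
\begin{proof}
The definition of $\nabla^\pm$ gives $\nabla^+_i\nabla^+_jf=\nabla_i\nabla_jf-\frac12H_{ijl}\nabla_lf$ and
\begin{align*}
R^\pm_{ijkl}=R_{ijkl}\pm\frac12(\nabla_iH_{jkl}-\nabla_jH_{ikl})+\frac14(H_{ika}H_{jla}-H_{ila}H_{jka}).
\end{align*}
The trace is $\Rc^+=\Rc-\frac14H^2-\frac12d^*H$, and $R^+_{ijkl}-R^-_{klij}=\frac12(dH)_{ijkl}=0$.
\end{proof}

\begin{defn}[\cite{L2}]\label{D1}
Adjoints are taken with respect to the measure $e^{-f}dV_g$. The mixed Laplacian is $\blap=-\bn^{*_f}\bn$. The divergence of a $2$-tensor $\gamma$ is the pair of $1$-forms $\bdiv\gamma=(\alpha,\beta)$, where
\begin{align}
\alpha_j=\nabla^+_m\gamma_{mj}-\nabla_mf\,\gamma_{mj},\qquad\beta_i=\nabla^-_m\gamma_{im}-\nabla_mf\,\gamma_{im}. \label{ab}
\end{align}
(As $H$ is trace-free, both derivatives may be replaced by $\bn$.) Finally, $\bdiv(\alpha,\beta)=\frac12\divg_f(\alpha+\beta)$.
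\end{defn}

Write $\gamma=h-K$ with $h$ symmetric and $K$ skew. Integrating (\ref{ab}) by parts, and adding its two equations, we get respectively
\begin{align}
(\bdivs\bdiv\gamma)_{ij}=-\nabla^+_i\alpha_j-\nabla^-_j\beta_i,\qquad
\frac12(\alpha+\beta)_m=(\divg_fh)_m-\frac12H_{mij}K_{ij}. \label{adj}
\end{align}

Let $\delta=-\bn^{*_f}$, acting on $3$-tensors $T_{ijm}$ with the last index as the $1$-form index. Thus $\delta$ sends $\bn_m\gamma_{ij}$ to $\blap\gamma$. Since $\bn$ is metric,
\begin{align}
(\delta T)_{ij}&=\nabla_mT_{ijm}-\nabla_mf\,T_{ijm}+\frac12H_{mil}T_{ljm}-\frac12H_{mjl}T_{ilm} \label{d1}\\
&=\nabla^+_mT_{ijm}-\nabla_mf\,T_{ijm}+H_{mil}T_{ljm}. \label{d2}
\end{align}
We may also regard $T$ as a $1$-form in its \emph{first} index, with values in $2$-tensors. Let $d^+T$ be its exterior covariant derivative with respect to $\nabla^+$. The next lemma explains why the mixed connection appears in Theorem \ref{T1}.

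\begin{lemma}\label{L1}
For every $3$-tensor $T$,
\begin{align*}
(d^+T)_{mijm}=(\delta T)_{ij}+\nabla_mf\,T_{ijm}-\nabla^+_iT_{mjm}.
\end{align*}
\end{lemma}
\begin{proof}
Since $\nabla^+$ has torsion $H$, we have $(d^+T)_{kijm}=\nabla^+_kT_{ijm}-\nabla^+_iT_{kjm}+H_{kil}T_{ljm}$. Contract $k$ with $m$ and compare with (\ref{d2}).
\end{proof}

\subsection{The generalized Einstein--Hilbert functional}\label{S23}

The generalized scalar curvature is $R^{H,f}=R-\frac1{12}|H|^2+2\triangle f-|\nabla f|^2$. With $w=e^{-f/2}$ and $L=-4\triangle+R-\frac1{12}|H|^2$, we have $\mathcal F=\int_MwLw\,dV_g$ and $Lw=R^{H,f}w$. Hence $\lambda$ is the lowest eigenvalue of $L$. By standard elliptic theory this eigenvalue is simple, and it is the only one with a positive eigenfunction. So a function $f$ with $\int_Me^{-f}dV_g=1$ is the minimizer if and only if $R^{H,f}$ is constant, and in that case
\begin{align}
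R^{H,f}=\lambda(g,b). \label{EL}
\end{align}
By simplicity and the implicit function theorem, $\lambda$ and the minimizer vary smoothly along any smooth family $(g_t,b_t)$.

\section{Linear Stability}

\subsection{Variation of the connection and the curvatures}

In this subsection $(g_t,b_t,f_t)$ is an arbitrary smooth family. No soliton equation is assumed, and $f_t$ need not be the minimizer. At any given time we write
\begin{align*}
h=\partial_tg,\qquad K=\partial_tb,\qquad\gamma=h-K,\qquad u=\tr_gh-2\partial_tf,\qquad A(X,Y,Z)=\langle\partial_t(\nabla^+_XY),Z\rangle.
\end{align*}
In particular $\partial_tH=dK$ and $\partial_t(e^{-f}dV_g)=\frac u2e^{-f}dV_g$.

The first lemma starts from an observation familiar from sigma models with torsion (cf.\ \cite{BCZ}): for $H=db$, the coefficients of $\nabla^+$ are given by the Christoffel formula applied to the nonsymmetric tensor $g-b$.

\begin{lemma}\label{L2}
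We have $2A_{ijm}=\nabla^+_i\gamma_{mj}+\nabla^-_j\gamma_{im}-\bn_m\gamma_{ij}$.
\end{lemma}
\begin{proof}
In local coordinates, write $\nabla^+_{\partial_i}\partial_j=\Gamma^l_{ij}\partial_l$. Since $H$ is skew, also $\nabla^-_{\partial_j}\partial_i=\Gamma^l_{ij}\partial_l$. Differentiate
\begin{align*}
2g_{lm}\Gamma^l_{ij}=\partial_ig_{mj}+\partial_jg_{im}-\partial_mg_{ij}+H_{ijm}
\end{align*}
in $t$. As $(dK)_{ijm}=-(\partial_iK_{mj}+\partial_jK_{im}-\partial_mK_{ij})$, we obtain
\begin{align}
2A_{ijm}=\partial_i\gamma_{mj}+\partial_j\gamma_{im}-\partial_m\gamma_{ij}-\Gamma^l_{ij}(\gamma_{ml}+\gamma_{lm}). \label{Ko}
\end{align}
On the other hand, by definition,
\begin{align*}
\nabla^+_i\gamma_{mj}&=\partial_i\gamma_{mj}-\Gamma^l_{im}\gamma_{lj}-\Gamma^l_{ij}\gamma_{ml},\\
\nabla^-_j\gamma_{im}&=\partial_j\gamma_{im}-\Gamma^l_{ij}\gamma_{lm}-\Gamma^l_{mj}\gamma_{il},\\
\bn_m\gamma_{ij}&=\partial_m\gamma_{ij}-\Gamma^l_{im}\gamma_{lj}-\Gamma^l_{mj}\gamma_{il}.
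\end{align*}
The first two lines minus the third give (\ref{Ko}).
\end{proof}

\begin{lemma}\label{L3}
We have $\partial_t\Rc^{H,f}=\delta A-\frac12(\nabla^+)^2u$.
\end{lemma}
\begin{proof}
As for any family of connections, the variation of the curvature endomorphism is the exterior covariant derivative of the variation of the connection. Hence $\partial_t\Rc^+_{ij}=(d^+A)_{mijm}$. From $\Gamma^m_{mj}=\partial_j\log\sqrt{\det g}$ we get $A_{mjm}=\frac12\partial_j\tr_gh$. So Lemma \ref{L1} gives
\begin{align*}
\partial_t\Rc^+_{ij}=(\delta A)_{ij}+\nabla_mf\,A_{ijm}-\frac12\nabla^+_i\nabla^+_j\tr_gh.
\end{align*}
Now add $\partial_t(\nabla^+_i\nabla^+_jf)=\nabla^+_i\nabla^+_j\partial_tf-\nabla_mf\,A_{ijm}$ and use Proposition \ref{P1}.
\end{proof}

\begin{proposition}\label{P2}
We have
\begin{align*}
\partial_t\Rc^{H,f}=-\frac12\blap\gamma-\mathring R^+(\gamma)-\frac12\bdivs\bdiv\gamma-\frac12(\nabla^+)^2u+\frac12\big(\Rc^{H,f}\circ\gamma+\gamma\circ\Rc^{H,f}\big).
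\end{align*}
\end{proposition}
\begin{proof}
Put $P_{ijm}=\nabla^+_i\gamma_{mj}$ and $Q_{ijm}=\nabla^-_j\gamma_{im}$. By Lemmas \ref{L2} and \ref{L3},
\begin{align}
2\,\partial_t\Rc^{H,f}=\delta P+\delta Q-\blap\gamma-(\nabla^+)^2u. \label{three}
\end{align}
The Ricci identity for $\nabla^+$ reads $(d^+P)_{kijm}=-R^+_{kiml}\gamma_{lj}-R^+_{kijl}\gamma_{ml}$. Contract $k$ with $m$, and use Lemma \ref{L1} and then (\ref{ab}):
\begin{align*}
\Rc^+_{il}\gamma_{lj}-\mathring R^+(\gamma)_{ij}
&=(\delta P)_{ij}+\nabla_mf\,\nabla^+_i\gamma_{mj}-\nabla^+_i\nabla^+_m\gamma_{mj}\\
&=(\delta P)_{ij}-\nabla^+_i\alpha_j-(\nabla^+_i\nabla^+_mf)\gamma_{mj}.
\end{align*}
That is,
\begin{align}
(\delta P)_{ij}=\nabla^+_i\alpha_j+(\Rc^{H,f}\circ\gamma)_{ij}-R^+_{iklj}\gamma_{kl}. \label{dP}
\end{align}

This identity holds for every $H$ and $\gamma$. Apply it to $-H$ and the transpose of $\gamma$, and then exchange $i$ and $j$. By (\ref{d1}), this turns $\delta P$ into $\delta Q$. It also turns $\alpha$ into $\beta$, and $\Rc^{-H,f}$ is the transpose of $\Rc^{H,f}$ by (\ref{BE}). Therefore
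\begin{align}
(\delta Q)_{ij}=\nabla^-_j\beta_i+(\gamma\circ\Rc^{H,f})_{ij}-R^-_{jlki}\gamma_{kl}. \label{dQ}
\end{align}
By Proposition \ref{P1}, $R^-_{jlki}=R^+_{kijl}=R^+_{iklj}$. Insert (\ref{dP}) and (\ref{dQ}) into (\ref{three}) and use (\ref{adj}).
\end{proof}

The last lemma is the pointwise form of the first variation computation of \cite{Pe,OSW}. It will give both the first variation of $\lambda$ and the equation for $u$.

\begin{lemma}\label{L4}
We have $\partial_tR^{H,f}=\bdiv\bdiv\gamma-\triangle_fu-\langle\gamma,\Rc^{H,f}\rangle$.
\end{lemma}
\begin{proof}
We differentiate the three terms of $R^{H,f}=\tr_g(\Rc+\nabla^2f)+\triangle_ff-\frac1{12}|H|^2$. For the first, take the traces of Lemmas \ref{L2} and \ref{L3} in the case $H=0$, $K=0$. For the second, write $\triangle_ff=\rho^{-1}\partial_i(\rho g^{ij}\partial_jf)$ with $\rho=e^{-f}\sqrt{\det g}$, and recall that $\partial_t\rho=\frac u2\rho$. For the third, use $\langle H,dK\rangle=3H_{mij}\nabla_mK_{ij}$ and the product rule. The results are
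\begin{align*}
\partial_t\tr_g(\Rc+\nabla^2f)&=\divg_f\Big(\divg h-\frac12d\tr_gh\Big)-\frac12\triangle u-\langle h,\Rc+\nabla^2f\rangle,\\
\partial_t(\triangle_ff)&=\divg_f\big(d\,\partial_tf-h(\nabla f,\cdot)\big)+\frac12\langle\nabla f,\nabla u\rangle,\\
-\frac1{12}\partial_t|H|^2&=\divg_f\Big(-\frac12H_{\cdot\,ij}K_{ij}\Big)+\frac14\langle h,H^2\rangle-\frac12\langle K,d_f^*H\rangle.
\end{align*}
By (\ref{adj}), the three divergences add up to $\bdiv\bdiv\gamma-\frac12\triangle_fu$. By (\ref{BE}), the remaining terms add up to $-\frac12\triangle_fu-\langle\gamma,\Rc^{H,f}\rangle$.
\end{proof}

\subsection{The second variation}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $f_t$ be the minimizer of $\lambda(t)=\lambda(g_t,b_t)$, and let $u=\tr_gh-2\partial_tf$ as above. By (\ref{EL}) and Lemma \ref{L4}, at every point and every time,
\begin{align}
\lambda'(t)=\bdiv\bdiv\gamma-\triangle_fu-\langle\gamma,\Rc^{H,f}\rangle. \label{pt}
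\end{align}
Integrating against the probability measure $e^{-f}dV_g$ gives, for every $t$,
\begin{align}
\lambda'(t)=-\int_M\langle\gamma,\Rc^{H,f}\rangle e^{-f}dV_g. \label{FV}
\end{align}

At $t=0$ we have $\Rc^{H,f}=0$. Hence $\lambda'(0)=0$, and (\ref{pt}) becomes $\triangle_fu=\bdiv\bdiv\gamma$. Differentiating $\int_Me^{-f}dV_g=1$ gives $\int_Mue^{-f}dV_g=0$. Thus $u$ solves (\ref{U}). It is the only solution, because the kernel of $\triangle_f$ consists of the constants.

Finally, differentiate (\ref{FV}) at $t=0$. Since $\Rc^{H,f}$ vanishes there,
\begin{align*}
\lambda''(0)=-\int_M\langle\gamma,\partial_t\Rc^{H,f}\rangle e^{-f}dV_g,
\end{align*}
and Proposition \ref{P2} turns this into (\ref{SV}).
\end{proof}

\begin{remark}
Nothing is lost by taking the soliton potential to be the minimizer. Suppose that $\Rc^{H,f}=0$ for some $f$, normalized so that $\int_Me^{-f}dV_g=1$. Let $\varphi_t$ be the flow of $X=\nabla R^{H,f}$, and put
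\begin{align*}
g_t=\varphi_t^*g,\qquad b_t=b+\int_0^t\varphi_s^*(i_XH)\,ds,\qquad f_t=\varphi_t^*f.
\end{align*}
Then $H_t=\varphi_t^*H$, so $\partial_tR^{H,f}=|\nabla R^{H,f}|^2$ at $t=0$. By Lemma \ref{L4}, this function has integral zero against $e^{-f}dV_g$. Hence $R^{H,f}$ is constant, and $f$ is the minimizer by Section \ref{S23}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{B}
A.~L. Besse.
\newblock {\em Einstein manifolds}.
\newblock Springer-Verlag, Berlin, 1987.

\bibitem{Bi}
J.-M. Bismut.
\newblock A local index theorem for non K\"ahler manifolds.
\newblock {\em Math. Ann.}, 284:681--699, 1989.

\bibitem{BCZ}
E.~Braaten, T.~L. Curtright, and C.~K. Zachos.
\newblock Torsion and geometrostasis in nonlinear sigma models.
\newblock {\em Nuclear Phys. B}, 260:630--688, 1985.

\bibitem{CHI}
H.-D. Cao, R.~S. Hamilton, and T.~Ilmanen.
\newblock Gaussian densities and stability for some Ricci solitons.
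\newblock arXiv:math/0404165, 2004.

\bibitem{GRF}
M.~Garcia-Fernandez and J.~Streets.
\newblock {\em Generalized Ricci flow}, volume~76 of {\em University Lecture Series}.
\newblock American Mathematical Society, Providence, RI, 2021.

\bibitem{HM}
O.~Hohm and D.~Marques.
\newblock Perturbative double field theory on general backgrounds.
\newblock arXiv:1512.02658, 2015.

\bibitem{KMMP}
S.~M. Ko, C.~M. Melby-Thompson, R.~Meyer, and J.-H. Park.
\newblock Dynamics of perturbations in double field theory \& non-relativistic string theory.
\newblock arXiv:1508.01121, 2015.

\bibitem{L1}
K.-H. Lee.
\newblock The stability of generalized Ricci solitons.
\newblock arXiv:2201.02264, 2022.

\bibitem{L2}
K.-H. Lee.
\newblock Stability and moduli space of generalized Ricci solitons.
\newblock arXiv:2303.00149, 2023.

\bibitem{OSW}
T.~Oliynyk, V.~Suneeta, and E.~Woolgar.
\newblock A gradient flow for worldsheet nonlinear sigma models.
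\newblock {\em Nuclear Phys. B}, 739(3):441--458, 2006.

\bibitem{Pe}
G.~Perelman.
\newblock The entropy formula for the Ricci flow and its geometric applications.
\newblock arXiv:math/0211159, 2002.

\bibitem{SSV}
J.~Streets, C.~Strickland-Constable, and F.~Valach.
\newblock Ricci flow on Courant algebroids.
\newblock arXiv:2402.11069, 2024.

\end{thebibliography}

\end{document}
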